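\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
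\newtheorem{Ex}[Th]{Example}

\title{Inference via Randomized Gaussian Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much accuracy external randomization can add to inference about a mean, and at what cost. From $n$ observations of an unknown distribution with a finite moment of order $p>2$, we construct an estimator which, given its reported covariance, is Gaussian up to an error $O(m^{-(p-2)/2})$ in total variation and wastes at most $m$ observations. Here $n^\kappa\leq m\leq n$, where $\kappa$ is any number above an explicit threshold smaller than one. The distribution need not be smooth. We prove that no procedure attains a better trade-off. For bounded data there is a sharp transition: giving up $n^{2/3+\eta}$ observations makes the error smaller than any power of $n$, while giving up $cn^{2/3}$ observations does not. We apply the results to chi-square tests and to smooth functions of means.
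\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous d\'eterminons le gain de pr\'ecision qu'une randomisation externe peut apporter \`a l'inf\'erence sur une moyenne, ainsi que son co\^ut. \`A partir de $n$ observations d'une loi inconnue ayant un moment d'ordre $p>2$, nous construisons un estimateur gaussien \`a une erreur $O(m^{-(p-2)/2})$ pr\`es en variation totale, au prix de $m$ observations. Ce compromis est optimal. Pour des donn\'ees born\'ees, une transition a lieu lorsque $m$ est de l'ordre de $n^{2/3}$.
\end{abstract}

\section{Introduction}

This paper is about the limits of what external randomization can do for statistical inference. The following example explains the problem. A statistician observes i.i.d.\ vectors $X_1,\dots,X_n\in\R^d$ with mean $\mu$ and covariance $\Sigma$ and wants to test $H_0:\mu=\mu_*$. The usual test rejects for large values of
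\begin{equation}\label{eq:T}
T=n\|\Sigma^{-1/2}(\overline X-\mu_*)\|^2,
\end{equation}
where $\overline X$ is the sample mean and $\Sigma$ is replaced by an estimate when it is unknown. The statistics of Pearson and Friedman have this form. The critical value is computed as if $\overline X$ were Gaussian. Since it is not, the true level may differ from the nominal one by a quantity of order $n^{-1/2}$. This happens already for Bernoulli data.

Puchkin and Ulyanov \cite{pu23} proposed to reduce this error by randomization. They replaced $\sqrt n(\overline X-\mu_*)$ by $\sum_i\theta_i(X_i-\mu_*)$, where $\theta$ is uniform on the unit sphere of $\R^n$. For rank-based and phi-divergence statistics they obtained a chi-square approximation with error $O(1/n)$, up to logarithms. Their work raises three questions. Is $1/n$ the best that randomization can give? Can the idea be used when the distribution of the data is unknown? And how much power must be given up? The last question is essential, because tests with spherical weights are not consistent (see Remark~\ref{rem:power}).

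We answer these questions together by randomizing the estimator of the mean. Let $(\hmu,\hS)$ be a function of the data and of auxiliary random variables, with $\hmu\in\R^d$ and $\hS$ positive definite. For a distribution $P$ of the observations, put
\begin{equation}\label{eq:Delta}
\Delta_P=\E\,\dtv\Big(\Law(\hmu\mid\hS),\ \N(\mu,\hS/n)\Big).
\end{equation}
If $\Delta_P$ is small, the statistician may act as if $\hmu$ were Gaussian with \emph{known} covariance $\hS/n$. Every error probability computed under this assumption, under the null hypothesis or under an alternative, is then correct up to $\Delta_P$. Without randomization, $\Delta_P=1$ for every discrete $P$. We measure the cost by the inflation of the covariance. If $\hS\preceq(1+m/n)\Sigma$, then $\hS/n$ is at most the covariance of the mean of $n-m$ observations, and we say that at most $m$ observations are wasted.

Our main result is that, for distributions with a moment of order $p>2$, the smallest worst-case error $\Delta_P$ achievable by wasting $m$ observations has the exact order
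\[
m^{-(p-2)/2}.
\]
This holds for $n^\kappa\leq m\leq n$, where $\kappa$ is any number larger than $\max\{2/3,\,p/(2p-2)\}$. The estimator that attains it uses no knowledge of $P$ or $p$. In particular, the rate $1/n$ can be reached for an unknown distribution with four moments at an arbitrarily small relative loss of efficiency. With more moments one gets a faster rate and full asymptotic efficiency. For $p>4$ the exponent $2/3$ in the range of $m$ cannot be lowered.

The construction rests on a simple identity. Let $\varphi$ be a Gaussian density and let $x_1,\dots,x_N$ be the points of a Poisson process with finite intensity $\Lambda$. Formally,
\begin{equation}\label{eq:idea}
\E\prod_{i=1}^N\big(1-\ip{x_i}{\nabla}\big)\varphi=\varphi(\cdot-b),\qquad b=\int x\,\Lambda(\dd x).
\end{equation}
The right-hand side depends on $\Lambda$ only through $b$. If the random function on the left were nonnegative, a draw from it would be exactly Gaussian, whatever $\Lambda$ is. We show that it is almost nonnegative when the points are small and the covariance of $\varphi$ slightly exceeds $\sum_i x_ix_i^\top$. The few large points are treated separately. They determine the error, and the lower bound shows that this is unavoidable.

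Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:estimator} defines the estimator and states the upper bounds, Theorems~\ref{th:upper} and~\ref{th:smooth}. Section~\ref{sec:lower} states the lower bounds, Theorems~\ref{th:lower} and~\ref{th:transition}. The theorems are proved in Section~\ref{sec:proofs} and two auxiliary propositions in the appendices.

\subsection*{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_1$ for the total variation norm of a signed measure or its density, and $\dtv=\frac12\|\cdot-\cdot\|_1$. The symbol $\preceq$ denotes the order of symmetric matrices. The density of $\N(0,vI_d)$ is $\varphi_v$, and $\varphi=\varphi_1$. The letter $G$ stands for a standard Gaussian vector independent of everything else, and $\Phi$ for the standard normal distribution function. For $p>2$ and $\beta\geq1$, the class $\cp(p,\beta)$ consists of all distributions on $\R^d$ with nonsingular covariance such that
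\[
\E\|\Sigma^{-1/2}(X_1-\mu)\|^p\leq\beta .
\]
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and $p$ and may change from line to line.

\section{Related work}\label{sec:related}

\subsection{Chi-square approximation and weighted sums}

Suppose that $\Sigma$ is known and the fourth moment is finite. Esseen \cite{esseen45} bounded the Kolmogorov distance between the null distribution of \eqref{eq:T} and $\chi^2(d)$ by $O(n^{-d/(d+1)})$. G\"otze and Zaitsev \cite{gz14} proved the bound $O(1/n)$ for $d\geq5$, and Naumov, Samsonov, Spokoiny and Ulyanov \cite{nssu26} recently gave a version in terms of the effective rank. The order $1/n$ cannot be improved, even for bounded data.

Klartag and Sodin \cite{ks12} discovered that, for most weight vectors $\theta$, a weighted sum is normal up to $O(1/n)$ already on the line. Ayvazyan and Ulyanov \cite{au23} extended this to convex sets in $\R^d$, and their theorem is the basis of \cite{pu23}. See \cite{bcg23,klartag26} for further developments.

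\begin{Rem}\label{rem:power}
Write $\theta=g/\|g\|$ with $g\sim\N(0,I_n)$. Given the data, $n^{-1/2}\sum_ig_i(X_i-\mu_*)$ is a centered Gaussian vector with covariance $n^{-1}\sum_i(X_i-\mu_*)(X_i-\mu_*)^\top$. Hence $\sum_i\theta_i(X_i-\mu_*)$ converges in distribution to $\N(0,\Sigma+(\mu-\mu_*)(\mu-\mu_*)^\top)$. The power of the resulting test therefore does not tend to one against any fixed alternative. Against contiguous alternatives it tends to the level.
\end{Rem}

\subsection{Inference when the distribution is unknown}

Without some control of the tails, no useful inference about a mean is possible \cite{bs56}. Under moment assumptions, higher-order accuracy is usually obtained from Edgeworth expansions and the bootstrap \cite{bg78,hall92}. Iterating the bootstrap gives any fixed order under Cram\'er's condition and sufficiently many moments \cite{hm88}. Hall and Jing \cite{hj95} studied the best coverage accuracy attainable uniformly over moment classes, with a smoothness condition at the higher orders. For lattice data the ordinary bootstrap loses its advantage \cite{singh81}, and Lahiri \cite{lahiri93} restored it by adding noise. These results describe the distribution function of a particular pivot.

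Other methods give conservative guarantees. They include confidence intervals for bounded observations \cite{rw00,wr24} and estimators with sub-Gaussian deviations \cite{catoni12,lv21}. Such results bound the tail of an estimator, whereas \eqref{eq:Delta} specifies its whole distribution.

\subsection{Comparison of experiments}

The quantity \eqref{eq:Delta} is closely related to Le Cam's deficiency \cite{lecam64}, and counting wasted observations goes back to Hodges and Lehmann \cite{hl70}. Gaussian approximations of parametric experiments typically have errors of order $n^{-1/2}$; see Carter \cite{carter02} for the multinomial model. Lou, Bresler and Pananjady \cite{lbp24} transform location models with certain \emph{known} noise distributions into other models, including the Gaussian one, with very small error. They do so by finding a signed kernel with a small negative part, and we follow this strategy. The product in \eqref{eq:idea} is, in Fourier variables, the product $\prod(1+i\ip{\xi}{x_j})$ used by McLeish \cite{mcleish74}. With a Poisson number of factors it is the Poisson estimator of an exponential \cite{wagner87,bprf06}. We are not aware of an earlier efficient reduction to the Gaussian model with an optimal error over a moment class.

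\section{Randomized estimator of the mean}\label{sec:estimator}

Fix a real number $m\leq n$ and put
\[
\eps=\frac m{30n},\qquad \omega=\lceil\log^2n\rceil,\qquad \ell=(1-2\eps)n,\qquad t=\frac{\sqrt\eps}{\omega}.
\]
The estimator is built in four stages. All random draws use fresh auxiliary randomness.

\medskip
\noindent\emph{Pilot estimates.} Form $\omega$ groups of $h=\lfloor\eps n/\omega\rfloor$ observations from the beginning of the sample. Let $a_j$ and $C_j$ be the empirical mean and covariance of group $j$, the latter normalized by $h$. Say that group $j$ \emph{agrees with} group $l$ if $C_l$ is nonsingular and
\[
e^{-2\eps}C_l\preceq C_j\preceq e^{2\eps}C_l,\qquad \|C_l^{-1/2}(a_j-a_l)\|\leq\sqrt\eps/2 .
\]
Let $(\mu_0,\Sigma_0)=(a_j,C_j)$ for the first group $j$ that agrees with more than $\omega/2$ groups. If there is none, take $(0,I_d)$. Put $W=e^{4\eps}\Sigma_0$. This is the majority rule of Nemirovski and Yudin \cite{ny83}.

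\medskip
\noindent\emph{Poisson sample.} Draw $N\sim\mathrm{Poisson}(\ell)$. Take the next $N$ observations, or all remaining ones if there are fewer, and put
\[
x_i=\ell^{-1/2}W^{-1/2}(X_{\omega h+i}-\mu_0).
\]
Call $x_i$ \emph{small} if $\|x_i\|\leq t$ and \emph{large} otherwise.

\medskip
\noindent\emph{Small points.} The function
\begin{equation}\label{eq:K}
K=\prod_{x_i\text{ small}}\big(1-\ip{x_i}{\nabla}\big)\,\varphi_{1+3\eps}
\end{equation}
is a polynomial times a Gaussian density, and $\int K=1$. Draw $Z'$ from the density $K^+/\int K^+$, where $K^\pm=\max\{\pm K,0\}$.

\medskip
\noindent\emph{Large points.} Let $\psi(y)=\max\{-1,\min\{1,y\}\}$. For $x\in\R^d$ define
\begin{equation}\label{eq:nu}
f_x(z)=\big(1+\psi(\ip xz)\big)\varphi(z),\qquad \pi_x=\p(|\ip xG|>1),\qquad \nu_x(z)=f_x(z-\pi_xx).
\end{equation}
Since $\psi$ is odd, $\nu_x$ is a probability density. Let $x''_1,\dots,x''_M$ be the large points in order of appearance, and let $\tau_j=\eps/(j(j+1))$. Draw $\zeta_j$ from the density $\nu_{x''_j/\sqrt{\tau_j}}$ and put
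\[
Z''=\sum_{j=1}^M\sqrt{\tau_j}\,\zeta_j+\sqrt{\frac{\eps}{M+1}}\,G .
\]

The estimator and its reported covariance are
\begin{equation}\label{eq:estimator}
\hmu=\mu_0+\ell^{-1/2}W^{1/2}(Z'+Z''),\qquad \hS=\frac{1+4\eps}{1-2\eps}\,W .
\end{equation}
They depend only on the data, $n$ and $m$. Throughout the paper,
\[
\kappa_p=\max\Big\{\frac23,\ \frac p{2p-2}\Big\}<1 .
\]
Note that $\kappa_p\geq2/\min\{p,3\}$, because $p^2\geq4p-4$. The accuracy of the pilot estimates is given by the next proposition, proved in Appendix~\ref{app:pilot}.

\begin{Prop}\label{prop:pilot}
Let $p>2$, $\beta\geq1$ and $\kappa\in(\kappa_p,1)$. If $n$ is large enough in terms of $d,p,\beta,\kappa$, if $n^\kappa\leq m\leq n$ and if $P\in\cp(p,\beta)$, then, with probability at least $1-e^{-\omega/8}$,
\begin{equation}\label{eq:pilot}
e^{-3\eps}\Sigma\preceq\Sigma_0\preceq e^{3\eps}\Sigma,\qquad \|\Sigma^{-1/2}(\mu_0-\mu)\|^2\leq\eps .
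\end{equation}
\end{Prop}

We can now state the main upper bound.

\begin{Th}\label{th:upper}
Let $p>2$, $\beta\geq1$ and $\kappa\in(\kappa_p,1)$. There is $n_0=n_0(d,p,\beta,\kappa)$ such that, for $n\geq n_0$, $n^\kappa\leq m\leq n$ and $P\in\cp(p,\beta)$, the estimator \eqref{eq:estimator} has the following properties.
\begin{itemize}
\item[(a)] $\Delta_P\leq C\beta\,m^{-(p-2)/2}$, where $C$ depends only on $d$ and $p$.
\item[(b)] $\Sigma\preceq\hS\preceq(1+m/n)\Sigma$ with probability at least $1-e^{-(\log n)^2/8}$.
\item[(c)] $\sqrt n\,\Sigma^{-1/2}(\hmu-\overline X)=O_{\p}(\sqrt{m/n})$ as $n\to\infty$, uniformly in $P$ and $m$.
\end{itemize}
\end{Th}

By (c), the randomization is asymptotically invisible when $m=o(n)$: two statisticians with the same data obtain the same estimate to first order. If all moments are finite and $m=n^\kappa$ with $\kappa>2/3$, then (a) holds for every $p\geq4$, so $\Delta_P$ decays faster than any power of $n$.

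\begin{Co}\label{co:test}
Under the assumptions of Theorem~\ref{th:upper}, let $\ct=n\|\hS^{-1/2}(\hmu-\mu_*)\|^2$. If $\mu=\mu_*$, then
\[
\dtv\big(\Law(\ct),\chi^2(d)\big)\leq C\beta\,m^{-(p-2)/2}.
\]
For every $\mu$ and every $u>0$,
\[
\p(\ct>u)\geq\p\Big(\big\|G+\sqrt{n-m}\,\Sigma^{-1/2}(\mu-\mu_*)\big\|^2>u\Big)-C\beta\,m^{-(p-2)/2}.
\]
\end{Co}

Indeed, (b) gives $n\hS^{-1}\succeq(n-m)\Sigma^{-1}$, and the noncentral chi-square law increases stochastically with its noncentrality. Thus the test has, up to the stated error, the level and at least the power of the chi-square test for $n-m$ Gaussian observations with known covariance.

\begin{Ex}[Pearson's statistic]
Let the data be multinomial with $r$ cells of positive probability, and let $X_i$ consist of the first $r-1$ cell indicators of the $i$th trial. If only the counts are recorded, put the trials in a uniformly random order. Take $m=n^\kappa$ with $2/3<\kappa<1$. Under the null hypothesis, $\ct$ is within $O(n^{-A})$ of $\chi^2(r-1)$ for every $A>0$, and it differs from Pearson's statistic by $o_\p(1)$. For a single null hypothesis, an exact level could also be obtained by randomizing at the critical value. The point here is that one estimator is Gaussian for all vectors of cell probabilities at once.
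\end{Ex}

\begin{Ex}[Method of $n$ rankings]
Let $X_i$ be the vector of scores of the $i$th ranking of $r$ objects, projected on the orthogonal complement of $(1,\dots,1)$, and let $\mu_*=0$. Take $m$ as above. For uniformly random rankings, $\ct$ differs by $o_\p(1)$ from Sen's statistic \cite{sen68}, of which Friedman's is a special case. The error is again $O(n^{-A})$. This error bound remains true if the rankings are i.i.d.\ with equal expected scores and nonsingular $\Sigma$. Under this weaker hypothesis the classical calibration need not be valid even in the limit.
\end{Ex}

The result extends to smooth functions of means, such as variances, correlations and regression coefficients. No Cram\'er condition is needed.

\begin{Th}\label{th:smooth}
Let $p>2$, $\kappa\in(\kappa_p,1)$ and $n^\kappa\leq m\leq n$. Let $g:U\to\R^k$ be infinitely differentiable on an open set $U\subset\R^d$. There is a randomized pair $(\widehat\vartheta,\widehat\Omega)$, depending only on the data and on $g,p,n,m$, with the following property. Suppose that $P\in\cp(p,\beta)$ for some $\beta$, that $\mu\in U$, and that $g'(\mu)$ has rank $k$. Then, as $n\to\infty$,
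\[
\E\,\dtv\Big(\Law(\widehat\vartheta\mid\widehat\Omega),\ \N(g(\mu),\widehat\Omega/n)\Big)=O\big(m^{-(p-2)/2}\big)
\]
and $\widehat\Omega=g'(\mu)\Sigma g'(\mu)^\top+O_\p(m/n+n^{-1/8})$. The implied constants depend on $P$, $g$, $p$ and $\kappa$.
\end{Th}

\begin{Rem}
Our bounds average over the auxiliary randomness, as the level and the power of a randomized test do. The bounds of \cite{pu23} hold conditionally on most realizations of the weights. We keep $d$ fixed and do not optimize the constants or $n_0$.
\end{Rem}

\section{Lower bounds}\label{sec:lower}

The first lower bound shows that the trade-off in Theorem~\ref{th:upper} is optimal. It applies even to procedures that are told an upper bound on the covariance.

\begin{Th}\label{th:lower}
For $p>2$ there are $\beta_0,c>0$, depending only on $d$ and $p$, such that the following holds. If $\beta\geq\beta_0$ and $1\leq m\leq n$, then every randomized pair $(\hmu,\hS)$ satisfies
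\[
\sup_{P\in\cp(p,\beta),\ \Sigma\preceq I_d}\Big[\Delta_P+\p\big(\hS\not\preceq(1+m/n)I_d\big)\Big]\geq c\min\Big\{\beta\,m^{-(p-2)/2},\ \frac mn\Big\}.
\]
\end{Th}

In the range of Theorem~\ref{th:upper} the minimum is the first term for large $n$, since $\kappa>2/p$. The two theorems then match in both $m$ and $\beta$. They can be restated as the exact order of a Le Cam deficiency.

\begin{Co}\label{co:lecam}
Let $\beta\geq\beta_0$, $\kappa\in(\kappa_p,1)$, and let $m\in[n^\kappa,n/2]$ be an integer. For all large $n$,
\[
c\beta\,m^{-(p-2)/2}\leq\inf_{\mathsf M}\ \sup_{P\in\cp(p,\beta),\ \Sigma\preceq I_d}\dtv\Big(\mathsf MP^{\otimes n},\ \N(\mu,I_d)^{\otimes(n-m)}\Big)\leq C\beta\,m^{-(p-2)/2},
\]
where the infimum is over all Markov kernels.
\end{Co}

For the upper bound, add to $\hmu$ Gaussian noise with covariance $I_d/(n-m)-\hS/n$ and simulate a Gaussian sample with the resulting mean. For the lower bound, apply Theorem~\ref{th:lower} to the mean of the output of $\mathsf M$, with $\hS=nI_d/(n-m)$ and with $mn/(n-m)\in[m,2m]$ in place of $m$.

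The next theorem exhibits a second obstruction, which comes from skewness and is present even for coin tosses.

\begin{Th}\label{th:transition}
There is an absolute constant $c>0$ such that, if $n$ is large enough and $\sqrt n\leq m\leq cn^{2/3}$, then every randomized pair $(\hmu,\hS)$ satisfies
\[
\sup_P\Big[\Delta_P+\p\big(\hS>(1+m/n)\Sigma\big)\Big]\geq\frac{c}{m\log^{12}n},
\]
where the supremum is over Bernoulli distributions with mean in $[1/5,1/4]$.
\end{Th}

So, for bounded data, the optimal error drops from at least $n^{-2/3}$, up to logarithms, to less than any power of $n$ as $m$ passes $n^{2/3}$. In particular, the threshold $\kappa_p=2/3$ is optimal for $p>4$. We do not know the optimal threshold for $2<p\leq4$.

Finally, one cannot beat the rate $n^{-(p-2)/2}$ by asking only for an accurate one-sided test. The proof of the following proposition is in Appendix~\ref{app:test}; compare \cite{bs56,hj95}.

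\begin{Prop}\label{prop:test}
Let $\beta\geq\beta_0(d,p)$. Consider a randomized test whose rejection probability is within $\delta$ of $\alpha$ for every $P\in\cp(p,\beta)$ with zero mean. Let $\Pi(\theta)$ be its power against $\N(\theta e_1/\sqrt n,I_d)$, where $e_1$ is the first basis vector. If $\Pi'(0)\geq s>0$, then
\[
\delta\geq c(d,p,s)\min\big\{1,\ \beta n^{-(p-2)/2}\big\}.
\]
\end{Prop}

\section{Proofs}\label{sec:proofs}

We use two elementary properties of \eqref{eq:Delta}. It can only increase if we condition on more than $\hS$. It changes by at most $2\eta$ if the joint law of $(\hmu,\hS)$ changes by $\eta$ in total variation distance.

\subsection{Proof of Theorem~\ref{th:upper}}

We enlarge $n_0$ whenever needed. Note that $\eps\leq1/30$, and that $e^{-\omega/8}\leq n^{-p}\leq\beta m^{1-p/2}$ for large $n$.

\medskip
\noindent{\bf Step 1.}\quad
We reduce the problem to one about a Poisson process. Extend the sample to an infinite i.i.d.\ sequence and always use $N$ observations after the pilot ones. This changes the estimator with probability at most
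\[
\p(N>\ell+\eps n)\leq e^{-\eps^2n/2}\leq n^{-p}.
\]
By Proposition~\ref{prop:pilot} we may condition on pilot observations for which \eqref{eq:pilot} holds. Then
\begin{equation}\label{eq:W}
e^{\eps}\Sigma\preceq W\preceq e^{7\eps}\Sigma .
\end{equation}
Since $1\leq(1+4\eps)/(1-2\eps)\leq e^{7\eps}$ and $e^{14\eps}\leq1+m/n$, part (b) follows.

The points $x_1,\dots,x_N$ form a Poisson process with intensity $\Lambda=\ell\,\Law(x_1)$. Put
\[
b=\int x\,\Lambda(\dd x)=\sqrt\ell\,W^{-1/2}(\mu-\mu_0).
\]
By \eqref{eq:pilot}, $\Sigma\preceq\E(X_{\omega h+1}-\mu_0)(X_{\omega h+1}-\mu_0)^\top\preceq(1+\eps)\Sigma$. Together with \eqref{eq:W} and Minkowski's inequality, this gives
\begin{equation}\label{eq:moments}
(1-7\eps)I_d\preceq\int xx^\top\Lambda(\dd x)\preceq I_d,\qquad \int\|x\|^q\Lambda(\dd x)\leq2^q\beta\,\ell^{1-q/2}\quad(2\leq q\leq p).
\end{equation}
Take $q=\min\{p,3\}$. Since $\kappa>2/q$,
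\[
\varrho:=t^{-q}\int\|x\|^q\Lambda(\dd x)\leq C\beta\,\omega^3n\,m^{-q/2}\longrightarrow0 .
\]
Let $\Lambda'$ and $\Lambda''$ be the restrictions of $\Lambda$ to small and large points, and let $b'$ and $b''$ be their first moments. For large $n$ we have $\varrho\leq1$, and therefore
\begin{equation}\label{eq:split}
\int\|x\|^3\Lambda'(\dd x)\leq t^3,\qquad \lambda:=\Lambda''(\R^d)\leq\varrho\leq1,\qquad \int\|x\|^2\Lambda''(\dd x)\leq t^2 .
\end{equation}
In view of \eqref{eq:estimator}, part (a) will follow from
\begin{equation}\label{eq:goal}
\big\|\Law(Z'+Z'')-\varphi_{1+4\eps}(\cdot-b)\big\|_1\leq C\beta\,m^{1-p/2}.
\end{equation}
The small and the large points form independent Poisson processes, so $Z'$ and $Z''$ are independent.

\medskip
\noindent{\bf Step 2.}\quad
The following deterministic lemma shows that functions of the form \eqref{eq:K} are almost nonnegative.

\begin{Lem}\label{lem:positive}
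There is $c_0=c_0(d)>0$ with the following property. Let $x_1,\dots,x_L\in\R^d$, $v>0$ and $R\geq1$. Suppose that $B=vI_d-\sum_ix_ix_i^\top$ is positive definite and that $\sum_i\|B^{-1/2}x_i\|^3\leq(c_0/R)^3$. Put $S=\sum_ix_i$ and $K=\prod_i(1-\ip{x_i}\nabla)\varphi_v$. Then
\[
\int K^-\leq C_de^{-R^2/4},\qquad \int\|z-S\|^2|K(z)|\,\dd z\leq C_d\|B\| .
\]
\end{Lem}

\begin{proof}
Let $E(w)=(1+w)e^{-w+w^2/2}$. For $w=a+iu$ with $|a|\leq1/2$ we claim that
\begin{equation}\label{eq:E}
|E(w)-1|\leq|w|^3,\qquad |E(w)|\leq\exp\big(|a|^3+3|a|u^2\big).
\end{equation}
The first bound holds because $E'(w)=w^2e^{-w+w^2/2}$ and the exponential has modulus at most $2$ in this strip. For the second, write
\[
|E(w)|=E(a)\Big(1+\frac{u^2}{(1+a)^2}\Big)^{1/2}e^{-u^2/2}\leq E(a)\exp\Big(\frac{u^2}2\big((1+a)^{-2}-1\big)\Big),
\]
and use $\log E(a)\leq|a|^3$ and $(1+a)^{-2}-1\leq6|a|$.

The Fourier transform of $K$ is
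\[
\int e^{i\ip\xi z}K(z)\,\dd z=e^{-v\|\xi\|^2/2}\prod_j\big(1+i\ip\xi{x_j}\big)=e^{i\ip\xi S-\ip{B\xi}\xi/2}\prod_jE\big(i\ip\xi{x_j}\big).
\]
Put $k(z)=\det(B)^{1/2}K(S+B^{1/2}z)$ and $y_j=B^{-1/2}x_j$. Then $k$ has Fourier transform $e^{-\|\xi\|^2/2}F(i\xi)$, where $F(w)=\prod_jE(\ip{y_j}w)$ and the scalar product is extended bilinearly. This transform is entire and has Gaussian decay in horizontal strips. Shifting the contour in the inversion formula gives, for every $\zeta\in\R^d$,
\begin{equation}\label{eq:shift}
k(z)=(2\pi)^{-d/2}e^{\|\zeta\|^2/2-\ip\zeta z}\ \E\Big[e^{i\ip G{\zeta-z}}F(\zeta+iG)\Big].
\end{equation}

Let $\|\zeta\|\leq R$ and $c_0\leq1/4$. Then $|\ip{y_j}\zeta|\leq c_0$ for all $j$. By \eqref{eq:E}, every partial product of the factors of $F(\zeta+iG)$ has modulus at most
\[
\exp\big((c_0/R)^3(R^3+3R\|G\|^2)\big)\leq2e^{\|G\|^2/4}.
\]
Telescoping the product and using \eqref{eq:E} again, we obtain
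\[
\E|F(\zeta+iG)-1|\leq2(c_0/R)^3\,\E\big[(R+\|G\|)^3e^{\|G\|^2/4}\big]\leq C_dc_0^3\leq\tfrac12,
\]
if $c_0$ is small enough.

For $\|z\|\leq R$, take $\zeta=z$ in \eqref{eq:shift}. Since $k$ is real, this yields $\varphi(z)/2\leq k(z)\leq3\varphi(z)/2$. For $\|z\|>R$, take $\zeta=Rz/\|z\|$. This yields
\[
|k(z)|\leq2e^{R^2/2-R\|z\|}\leq2e^{-R^2/4}e^{-\|z\|/4}.
\]
Both assertions follow by integration.
\end{proof}

\medskip
\noindent{\bf Step 3.}\quad
We now find the law of $Z'$. The function $K$ may have a very large norm for atypical samples, and we use a stopping time to avoid estimating it there.

\begin{Lem}\label{lem:small}
It holds that $\|\Law(Z')-\varphi_{1+3\eps}(\cdot-b')\|_1\leq Ce^{-\omega}$.
\end{Lem}

\begin{proof}
Attach to each small point an independent time, uniform on $[0,1]$. For $s\in[0,1]$ let
\[
V_s=\sum x_ix_i^\top,\qquad U_s=\sum\|x_i\|^3/t^3,\qquad K_s=\prod\big(1-\ip{x_i}\nabla\big)\varphi_{1+3\eps},
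\]
where the sums and the product run over small points with time at most $s$. Thus $K_1=K$.

We use the formula $\E\exp\sum f(x_i)=\exp\int(e^f-1)\,\dd\Lambda'$. With \eqref{eq:split} it gives $\E e^{U_1}\leq e^2$. If $Y$ is an entry of $(V_1-\E V_1)/t^2$, the same formula and the inequality $e^u-1-u\leq u^2$ for $|u|\leq1$ give $\E e^{\pm Y}\leq e$. Since $\eps/t^2=\omega^2\geq d\omega$, we conclude that
\begin{equation}\label{eq:typical}
\p\big(U_1>\omega\ \text{ or }\ \|V_1-\E V_1\|>\eps\big)\leq Ce^{-\omega}.
\end{equation}

Let $\sigma$ be the first time at which $U_s>\omega$ or $V_s\not\preceq(1+\eps)I_d$, with $\sigma=\infty$ if there is no such time. Both processes increase and $\E V_1\preceq I_d$, so $\p(\sigma\leq1)\leq Ce^{-\omega}$. At time $\sigma'=\min\{\sigma,1\}$ we have $U_{\sigma'}\leq\omega+1$ and $V_{\sigma'}\preceq(1+2\eps)I_d$, because each point is small. Hence $B=(1+3\eps)I_d-V_{\sigma'}\succeq\eps I_d$, and the points with time at most $\sigma'$ satisfy
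\[
\sum\|B^{-1/2}x_i\|^3\leq(\omega+1)\,t^3\eps^{-3/2}\leq2\omega^{-2}.
\]
Lemma~\ref{lem:positive} applies with $R=c_0(\omega^2/2)^{1/3}$. For large $n$ it gives
\begin{equation}\label{eq:negative}
\int K_{\sigma'}^-\leq e^{-\omega},\qquad \|K_{\sigma'}\|_1\leq2 .
\end{equation}

For fixed $\xi\in\R^d$, the process
\[
e^{-is\ip\xi{b'}}\prod_{\text{time}\leq s}\big(1+i\ip\xi{x_j}\big),\qquad 0\leq s\leq1,
\]
has independent multiplicative increments with mean one. It is therefore a martingale, and its expectation at time $\sigma'$ equals one. By uniqueness of Fourier transforms,
\begin{equation}\label{eq:unbiased}
\E\,K_{\sigma'}\big(\cdot-(1-\sigma')b'\big)=\varphi_{1+3\eps}(\cdot-b').
\end{equation}
The expectation exists in $L^1$ by \eqref{eq:negative}.

The law of $Z'$ has density $\E\widetilde K$, where $\widetilde K=K^+/\int K^+$. Since $\int K=1$, we have $\|\widetilde K-K\|_1\leq2\int K^-$. On the event $\{\sigma>1\}$ the random function in \eqref{eq:unbiased} equals $K$. Consequently,
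\[
\big\|\E\widetilde K-\varphi_{1+3\eps}(\cdot-b')\big\|_1\leq2e^{-\omega}+3\,\p(\sigma\leq1)\leq Ce^{-\omega}.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Step 4.}\quad
We turn to the large points. Let $\nu_{x,\tau}$ be the density of $\sqrt\tau\zeta$, where $\zeta$ has density $\nu_{x/\sqrt\tau}$. It is a substitute for the signed density $(1-\ip x\nabla)\varphi_\tau$ in the following sense.

\begin{Lem}\label{lem:substitute}
For $x\in\R^d$, $\tau>0$ and $v\geq1$,
\[
\big\|\big(\nu_{x,\tau}-(1-\ip x\nabla)\varphi_\tau\big)*\varphi_v\big\|_1\leq C\tau^{1-p/2}\|x\|^p .
\]
\end{Lem}

\begin{proof}
Put $\eta_x(z)=\nu_x(z)-(1+\ip xz)\varphi(z)$. Gaussian integration by parts shows that $f_x$ has mean $(1-\pi_x)x$. Hence $\nu_x$ has mean $x$, and $\eta_x$ has zero mass and zero first moment. We claim that
\begin{equation}\label{eq:eta}
\int\|z\|^2|\eta_x(z)|\,\dd z\leq C\|x\|^p .
\end{equation}
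If $\|x\|\geq1$, the integral is at most $C\|x\|^2$, which suffices. Let $\|x\|\leq1$. Since $|\psi(y)-y|\leq|y|^p$, the difference $f_x(z)-(1+\ip xz)\varphi(z)$ contributes at most $C\|x\|^p$. Since $\|\nabla f_x(z)\|\leq(1+2\|z\|)\varphi(z)$, the difference $f_x(z-\pi_xx)-f_x(z)$ contributes at most $C\pi_x\leq C\|x\|^p$. This proves \eqref{eq:eta}.

The signed density $\eta=\nu_{x,\tau}-(1-\ip x\nabla)\varphi_\tau$ is the image of $\eta_{x/\sqrt\tau}$ under $z\mapsto\sqrt\tau z$. It has zero mass and zero first moment, and $\int\|z\|^2|\eta|\leq C\tau^{1-p/2}\|x\|^p$. By Taylor's formula,
\[
\big\|\varphi_v(\cdot-z)-\varphi_v+\ip z\nabla\varphi_v\big\|_1\leq\|z\|^2/v .
\]
Integrating against $\eta(z)\,\dd z$ gives $\|\eta*\varphi_v\|_1\leq\int\|z\|^2|\eta|$.
\end{proof}

\begin{Lem}\label{lem:large}
It holds that $\|\Law(Z'')*\varphi_{1+3\eps}-\varphi_{1+4\eps}(\cdot-b'')\|_1\leq C\beta\,m^{1-p/2}$.
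\end{Lem}

\begin{proof}
The case $\lambda=0$ is trivial. Otherwise $M$ is Poisson with mean $\lambda$, and given $M$ the large points are i.i.d.\ with law $\Lambda''/\lambda$. Define
\[
\overline\nu_j=\frac1\lambda\int\nu_{x,\tau_j}\,\Lambda''(\dd x),\qquad Q_j=\overline\nu_1*\dots*\overline\nu_j,\qquad v_j=1+3\eps+\frac\eps{j+1},
\]
where $Q_0$ is the unit mass at zero. Note that $v_j=v_{j+1}+\tau_{j+1}$. For $s\in[0,1]$ put $w_j(s)=e^{-\lambda s}(\lambda s)^j/j!$ and
\[
H_s=\sum_{j\geq0}w_j(s)\,(Q_j*\varphi_{v_j})\big(\cdot-(1-s)b''\big).
\]
Then $H_0=\varphi_{1+4\eps}(\cdot-b'')$ and $H_1=\Law(Z'')*\varphi_{1+3\eps}$. The series can be differentiated termwise in $L^1$. Since $w_j'=\lambda(w_{j-1}-w_j)$, with $w_{-1}=0$, we find
\[
\frac{\dd H_s}{\dd s}=\sum_{j\geq0}w_j(s)\,(Q_j*D_j)\big(\cdot-(1-s)b''\big),
\]
where
\begin{align*}
D_j&=\lambda\,\overline\nu_{j+1}*\varphi_{v_{j+1}}-\lambda\varphi_{v_j}+\ip{b''}\nabla\varphi_{v_j}\\
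&=\int\big(\nu_{x,\tau_{j+1}}-(1-\ip x\nabla)\varphi_{\tau_{j+1}}\big)*\varphi_{v_{j+1}}\,\Lambda''(\dd x).
\end{align*}
Each $Q_j$ is a probability measure, and $w_j(s)\leq1/j!$ because $\lambda\leq1$. Lemma~\ref{lem:substitute} and \eqref{eq:moments} now yield
\[
\|H_1-H_0\|_1\leq C\eps^{1-p/2}\sum_{j\geq0}\frac{(j+2)^{p-2}}{j!}\int\|x\|^p\Lambda(\dd x)\leq C\beta(\eps\ell)^{1-p/2}\leq C\beta\,m^{1-p/2}.\qedhere
\]
\end{proof}

Since $Z'$ and $Z''$ are independent and $b=b'+b''$, Lemmas~\ref{lem:small} and~\ref{lem:large} imply \eqref{eq:goal}. Part (a) is proved.

\medskip
\noindent{\bf Step 5.}\quad
It remains to prove (c). By \eqref{eq:split} and \eqref{eq:typical}, with probability $1-o(1)$ there are no large points, $U_1\leq\omega$ and $\|V_1-\E V_1\|\leq\eps$. By \eqref{eq:moments} and \eqref{eq:split}, $\E V_1\succeq(1-8\eps)I_d$. On this event, therefore, $\sigma>1$ and $B\preceq12\eps I_d$. Since $\widetilde K\leq|K|$, the second bound of Lemma~\ref{lem:positive} gives $Z'-\sum_ix_i=O_\p(\sqrt\eps)$. Also $Z''=\sqrt\eps\,G$ on this event. Writing $Y_i=\Sigma^{-1/2}(X_i-\mu)$, we obtain
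\[
\Sigma^{-1/2}(\hmu-\mu)=\frac1\ell\sum_{i=1}^NY_{\omega h+i}+\Big(\frac N\ell-1\Big)\Sigma^{-1/2}(\mu-\mu_0)+O_\p\big(\sqrt{\eps/n}\big).
\]
The second term is $O_\p(\sqrt{\eps/n})$ by \eqref{eq:pilot}. Now remove the conditioning on the pilot observations. With probability $1-o(1)$ we have $|N-\ell|\leq\eps n$. Given such a value of $N$, the difference between the first term and $n^{-1}\sum_{i\leq n}Y_i$ has second moment
\[
d\Big(N\Big(\frac1\ell-\frac1n\Big)^2+\frac{n-N}{n^2}\Big)\leq\frac{C\eps}n .
\]
This proves (c). \qed

\subsection{Proof of Theorem~\ref{th:smooth}}

We turn $\hmu$ into a Gaussian sample, remove the bias of $g$ by the classical unbiased estimator of a polynomial in a Gaussian mean, and apply Theorem~\ref{th:upper} a second time. Write $\Omega=g'(\mu)\Sigma g'(\mu)^\top$.

\medskip
\noindent{\bf Step 1.}\quad
By Theorem~\ref{th:upper}, at a cost of $O(m^{1-p/2})$ we may assume that $\Sigma\preceq\hS\preceq(1+m/n)\Sigma$ and that $\hmu\sim\N(\mu,\hS/n)$ given $\hS$. Condition on $\hS$. Put $J=\lfloor\sqrt n\rfloor$ and $\tau^2=(J+1)/n$, so that $\tau\sim n^{-1/4}$. Draw independent $\eta_0,\dots,\eta_J\sim\N(0,\tau^2\hS)$, and let $\overline\eta$ be their mean. The vectors $\xi_j=\hmu+\eta_j-\overline\eta$ are then i.i.d.\ $\N(\mu,\tau^2\hS)$.

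Let $\mathsf T$ be the Taylor polynomial of $g$ at $\xi_0$ of degree $\lceil2p\rceil$, with $\mathsf T=0$ if $\xi_0\notin U$. Outside an event of probability $O(n^{-p})$ we have $\|\xi_0-\mu\|\leq\tau\log n$. Condition on such a $\xi_0$. For large $n$ the coefficients of $\mathsf T$ are bounded, and
\begin{equation}\label{eq:bias}
\sqrt n\,\|\mathsf T(\mu)-g(\mu)\|=O(n^{1-p/2}),\qquad \mathsf T'(\mu)=g'(\mu)+O(\tau\log n).
\end{equation}

\medskip
\noindent{\bf Step 2.}\quad
Define the i.i.d.\ real vectors
\[
\Xi_j=\int\mathsf T\big(\xi_j+i\tau\hS^{1/2}y\big)\varphi(y)\,\dd y,\qquad1\leq j\leq J .
\]
If $G$ and $G'$ are independent standard Gaussian vectors, every nonconstant monomial in $G+iG'$ has mean zero. Hence $\E\Xi_j=\mathsf T(\mu)$. Writing $\xi_j=\mu+\tau\hS^{1/2}G_j$, we have
\[
\Xi_j=\mathsf T(\mu)+\tau\,\mathsf T'(\mu)\hS^{1/2}G_j+\tau^2\mathsf R(G_j),
\]
where $\mathsf R$ is a polynomial with bounded degree and coefficients. Thus the covariance of $\Xi_j/\tau$ is $\Omega+O(m/n+\tau\log n)$. It is at least $\Omega/2$ for large $n$, because $\hS\succeq\Sigma$. The standardized moments of $\Xi_j$ of any fixed order are bounded.

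Apply Theorem~\ref{th:upper} to $\Xi_1,\dots,\Xi_J$, with $J^{3/4}$ in place of $m$ and with a moment order so large that the error is $O(n^{-p})$. Call the output $(\widehat\vartheta,\widehat\Omega')$ and put $\widehat\Omega=n\widehat\Omega'/J$. Given $\widehat\Omega$, the law of $\widehat\vartheta$ is $\N(\mathsf T(\mu),\widehat\Omega/n)$ up to this error. By part (b), outside an event of probability $O(n^{-p})$,
\[
\widehat\Omega\succeq\Omega/2,\qquad \widehat\Omega=\Omega+O(m/n+n^{-1/8}).
\]
By \eqref{eq:bias}, replacing $\mathsf T(\mu)$ by $g(\mu)$ costs $O(n^{1-p/2})$ in total variation. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

The idea is that a rare outlier must compensate for the shift of the mean that it causes. On the samples that contain the outlier, this forces the procedure to be more informative than the data allow.

\medskip
\noindent{\bf Step 1.}\quad
Let $\delta$ be the supremum in the theorem, and put $\epsilon=m/n$ and $v=1+\epsilon$. With an independent standard normal variable $g$, define
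\[
T=\sqrt n\,\hmu_1+\sqrt{(v-\hS_{11})^+}\;g .
\]
For every admissible $P$, the law of $T$ is within $\delta$ of $\N(\sqrt n\mu_1,v)$ in total variation.

Let $A\geq1$ be an absolute constant chosen below, and put
\[
a=A\sqrt\epsilon,\qquad \lambda=c_1\min\{1,\ \beta nm^{-p/2}\},\qquad q=\lambda/n,
\]
where $c_1=c_1(d,p,A)$ is small. In the distributions below, coordinates $2,\dots,d$ are independent standard normal variables, independent of the first. For $\theta\in\{-1,0,1\}$, under $P_\theta$ the first coordinate is $\N(\theta/\sqrt n,1/v)$. Under $Q_\theta$ it is replaced, with probability $q$, by the constant $a\sqrt n$.

Under $Q_\theta$ we have $\sqrt n\mu_1=\theta+\lambda a-q\theta$. The variance of the first coordinate is at least $1/4$ and at most $1/v+4\lambda a^2$. The latter is at most $1$ if $\lambda\leq1/(8A^2)$. The standardized moment of order $p$ is at most $C(1+\lambda A^pm^{p/2}/n)$. Hence $P_\theta$ and $Q_\theta$ are admissible if $\beta_0$ is large and $c_1$ is small.

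\medskip
\noindent{\bf Step 2.}\quad
Let $w=1-(1-q)^n\in[\lambda/2,\lambda]$ be the probability of at least one replacement in the sample. Then
\[
Q_\theta^{\otimes n}=(1-w)P_\theta^{\otimes n}+wR_\theta,
\]
where $R_\theta$ is the image of $P_\theta^{\otimes n}$ under a Markov kernel that does not depend on $\theta$. Fix $z\in\R$, and let $r_\theta$ be the probability of $\{T>z\}$ when the sample has law $R_\theta$. Then
\begin{equation}\label{eq:processing}
r_0\leq1,\qquad r_1-r_{-1}\leq\dtv\big(P_1^{\otimes n},P_{-1}^{\otimes n}\big)=2\Phi(\sqrt v)-1 .
\end{equation}
Put $F(y)=\Phi(y/\sqrt v)$. By Step 1,
\[
wr_\theta=F(\theta-z+\lambda a-q\theta)-(1-w)F(\theta-z)+O(\delta).
\]
Here and below the implied constants are absolute. With $a'=\lambda a/w\in[a,2a]$, Taylor's formula gives
\begin{equation}\label{eq:r}
r_\theta=F(\theta-z)+a'F'(\theta-z)+O\Big(\lambda a^2+\frac{|\theta|}n+\frac\delta\lambda\Big).
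\end{equation}

\medskip
\noindent{\bf Step 3.}\quad
We show that $\delta\geq c\lambda\epsilon$, which is the assertion of the theorem.

\smallskip
\noindent{\bfseries\itshape Case 1: $\epsilon\leq\epsilon_0$, where $\epsilon_0$ is a small absolute constant.}\quad
Take $z=a'$. Since
\[
F(\theta-a')+a'F'(\theta-a')=F(\theta)-\tfrac12a'^2F''(\theta)+O(a^3)
\]
and $F''(-1)=-F''(1)\geq1/12$, formula \eqref{eq:r} yields
\[
r_1-r_{-1}\geq2\Phi(1/\sqrt v)-1+\frac{a^2}{12}-O\Big(a^3+\lambda a^2+\frac1n+\frac\delta\lambda\Big).
\]
Compare this with \eqref{eq:processing}, and use $2\Phi(\sqrt v)-2\Phi(1/\sqrt v)\leq\epsilon$ and $1/n\leq\epsilon$. With an absolute constant $C_1\geq1$, we get
\[
\frac{A^2\epsilon}{12}\leq C_1\Big(\epsilon+A^3\epsilon^{3/2}+\lambda A^2\epsilon+\frac\delta\lambda\Big).
\]
Choose $A^2=48C_1$ and $\epsilon_0=A^{-6}$. As $\lambda A^2\leq1$, it follows that $\delta\geq\lambda\epsilon$.

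\smallskip
\noindent{\bfseries\itshape Case 2: $\epsilon_0<\epsilon\leq1$.}\quad
Take $A=4/\sqrt{\epsilon_0}$, so that $a\geq4$, and take $z=\theta=0$. Since $F'(0)\geq1/4$, \eqref{eq:processing} and \eqref{eq:r} give $1\geq3/2-O(\lambda A^2+\delta/\lambda)$. If $c_1$ is small, this implies $\delta\geq c\lambda$. \qed

\subsection{Proof of Theorem~\ref{th:transition}}

We show that the difference between a nearly Gaussian estimator and the sample mean must have a small variance and a comparatively large third moment. For $m\leq cn^{2/3}$ these requirements contradict the Cauchy--Schwarz inequality. All constants in this proof are absolute.

\medskip
\noindent{\bf Step 1.}\quad
Let $\delta$ be the supremum in the theorem. Put $\epsilon=m/n$, $v=1+\epsilon$ and $\sigma^2=3/16$. With an independent standard normal variable $g$, define
\[
S=\frac{\sqrt n(\overline X-1/4)}\sigma,\qquad T=\frac{\sqrt n(\hmu-1/4)}\sigma+\sqrt{(v-\hS/\sigma^2)^+}\;g .
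\]
Every Bernoulli distribution under consideration has variance at most $\sigma^2$. Therefore the law of $T$ is within $\delta$ of $\N(\E S,v)$ under each of them.

Let $\E_0$ refer to the mean $1/4$, and put $\mathsf K(y)=\log\E_0e^{yS}$. This function is analytic and bounded near zero, uniformly in $n$, and
\[
\mathsf K(y)=\frac{y^2}2+\frac{\gamma y^3}6+O\Big(\frac{|y|^4}n\Big),\qquad \gamma=\frac2{\sqrt{3n}} .
\]
Let $T^*$ be $T$ clipped to $[-\log n,\log n]$, and put $D=T^*-S$. Consider
\[
f(y)=\E_0e^{yD},\qquad f_0(y)=\exp\Big(\mathsf K(-y)+y\mathsf K'(-y)+\frac{vy^2}2\Big).
\]
Let $0\leq y\leq1/\log n$. Tilting by $e^{-yS-\mathsf K(-y)}$ produces an i.i.d.\ Bernoulli sample with $\E S=\mathsf K'(-y)\in[-1,0]$. Its mean lies in $[1/5,1/4]$ for large $n$. Since $e^{yT^*}\leq e$, and clipping changes the corresponding Gaussian expectation by $O(n^{-2})$, we obtain
\begin{equation}\label{eq:mgf}
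|f(y)-f_0(y)|\leq C(\delta+n^{-2}),\qquad0\leq y\leq1/\log n .
\end{equation}

\medskip
\noindent{\bf Step 2.}\quad
Both $f$ and $f_0$ are analytic and bounded by a constant in the disc $|y|\leq e^2/\log n$. Hence the Taylor polynomial of $f-f_0$ of degree $L=\lceil\log n\rceil$ approximates $f-f_0$ on $[0,1/\log n]$ within $Cn^{-2}$, and so it also satisfies the bound \eqref{eq:mgf}. By Markov's inequality for polynomials, each differentiation multiplies its supremum on this interval by at most $2L^2\log n$. Thus
\[
\big|\E_0D^k-f_0^{(k)}(0)\big|\leq C\eta\quad(k\leq4),\qquad \eta=(\delta+n^{-2})\log^{12}n .
\]
We have $\log f_0(y)=\epsilon y^2/2+\gamma y^3/3+O(|y|^4/n)$. It follows that
\[
\E_0D^2=\epsilon+O(\eta),\qquad \E_0D^3=2\gamma+O(\eta),\qquad \E_0D^4=3\epsilon^2+O(1/n+\eta).
\]

Suppose that $\sqrt n\leq m\leq c_1n^{2/3}$ and $\eta\leq c_1/m$, where $c_1$ is small. Then $\eta\leq c_1/\sqrt n$ and $\eta\leq\epsilon$. Consequently,
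\[
\frac1n\leq(\E_0D^3)^2\leq\E_0D^2\;\E_0D^4\leq C\epsilon\Big(\epsilon^2+\frac1n+\frac{c_1}m\Big)\leq\frac{C(c_1^3+\epsilon+c_1)}n .
\]
This is impossible when $c_1$ is small and $n$ is large. Hence $\eta>c_1/m$, and the theorem follows. \qed

\appendix

\section{Proof of Proposition~\ref{prop:pilot}}\label{app:pilot}

Call group $j$ \emph{good} if $e^{-\eps}\Sigma\preceq C_j\preceq e^\eps\Sigma$ and $\|\Sigma^{-1/2}(a_j-\mu)\|\leq\sqrt\eps/8$. Let $Y_i=\Sigma^{-1/2}(X_i-\mu)$, and let $\overline Y$ and $\overline{YY^\top}$ denote averages over the group. Then
\[
\Sigma^{-1/2}C_j\Sigma^{-1/2}=\overline{YY^\top}-\overline Y\,\overline Y^\top .
\]
Hence the group is good whenever $\|\overline Y\|\leq\sqrt\eps/8$ and $\|\overline{YY^\top}-I_d\|\leq\eps/2$.

Put $u=\min\{p,4\}/2\in(1,2]$. The von Bahr--Esseen inequality \cite{vbe65} states that $\E|\sum_i\xi_i|^u\leq2\sum_i\E|\xi_i|^u$ for independent centered variables $\xi_i$. Applying it to each matrix entry, and Chebyshev's inequality to $\overline Y$, we see that a group fails to be good with probability at most
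\[
\frac{64d}{h\eps}+C\beta h^{1-u}\eps^{-u}\leq C\Big(\frac{\omega n}{m^2}+\frac{\beta\,\omega^{u-1}n^u}{m^{2u-1}}\Big).
\]
This tends to zero because $\kappa>\kappa_p=u/(2u-1)>1/2$. For large $n$ each group is therefore good with probability at least $3/4$. By Hoeffding's inequality, more than half of the groups are good with probability at least $1-e^{-\omega/8}$.

Assume this event. Any two good groups agree with each other, so the selection rule returns some group $j$. This group agrees with at least one good group $l$. Hence $e^{-3\eps}\Sigma\preceq C_j\preceq e^{3\eps}\Sigma$ and
\[
\|\Sigma^{-1/2}(a_j-\mu)\|\leq e^{\eps/2}\sqrt\eps/2+\sqrt\eps/8\leq\sqrt\eps .
\]
This is \eqref{eq:pilot}. \qed

\section{Proof of Proposition~\ref{prop:test}}\label{app:test}

By sufficiency, $\Pi$ is the convolution of a function with values in $[0,1]$ and the standard normal density. Hence $|\Pi''|\leq2$. Put
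\[
a=3/s,\qquad \lambda=c_1\min\{1,\ \beta n^{1-p/2}\},\qquad q=\lambda/n,\qquad \theta=\frac{\lambda a}{1-q}\in[\lambda a,2\lambda a],
\]
where $c_1=c_1(d,p,s)$ is small. Let $Q$ be obtained from $\N(-\theta e_1/\sqrt n,I_d)$ by replacing the first coordinate, with probability $q$, by $a\sqrt n$. Then $Q$ has mean zero, its covariance is at least $I_d/2$, and its moment of order $p$ is at most $C(1+\lambda a^pn^{p/2-1})$. So $Q\in\cp(p,\beta)$ if $\beta_0$ is large and $c_1$ is small.

A replacement occurs in the sample with probability at most $\lambda$. Therefore
\[
\alpha-\delta\leq\Pi(-\theta)+\lambda\leq\Pi(0)-s\theta+\theta^2+\lambda\leq\alpha+\delta-2\lambda+4\lambda^2a^2 .
\]
If $c_1\leq1/(4a^2)$, this gives $\delta\geq\lambda/2$. \qed

\end{document}
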